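\documentclass[12pt]{article}
\usepackage[a4paper,textwidth=6.3in,textheight=8.7in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{question}{Question}

\title{The Existence of Primitive Uniquely $K^{(k)}_r$-saturated Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-uniform hypergraph is \emph{uniquely $K_r^{(k)}$-saturated} if it has no clique on $r$ vertices and the addition of any missing edge creates exactly one. It is \emph{primitive} if every vertex lies in a missing edge. Gy\'arf\'as, Hartke, and Viss constructed arbitrarily large primitive examples for $4\le k<r\le 2k-3$. We show that for \emph{all} $3\le k<r$ there are examples of every sufficiently large order. In particular, there are infinitely many for $K_4^{(3)}$, which answers one of their questions. Moreover, for all $4\le k<r$, and for $k=3$ and all large $r$, we decide whether an example of order $n$ exists for every $n$ except at most one. The nonexistence part comes from a new bound on the order of $\tau$-critical hypergraphs, which is asymptotically sharp for every fixed uniformity.
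\end{abstract}

\section{Introduction}

A graph is \textit{uniquely $K_r$-saturated} if it is $K_r$-free and joining any two nonadjacent vertices produces exactly one $K_r$. Such graphs are hard to find unless they have a dominating vertex. For $r=3$, Cooper, Lenz, LeSaulnier, Wenger, and West~\cite{Cooper} identified those without one as the Moore graphs of diameter two, a finite family~\cite{HS}. Cooper conjectured that the family is finite for every $r$; see Hartke and Stolee~\cite{Hartke}.

Gy\'arf\'as, Hartke, and Viss~\cite{GHV} carried the notion over to hypergraphs. Write $K_r^{(k)}$ for the complete $k$-uniform hypergraph of order $r$. A $k$-uniform hypergraph is \textit{uniquely $K_r^{(k)}$-saturated} if it is $K_r^{(k)}$-free and adding any non-edge creates exactly one $K_r^{(k)}$. It is \textit{primitive} if each vertex belongs to a non-edge. For $k<r<n$, call the triple $(k,r,n)$ \textit{realizable} if there is a primitive uniquely $K_r^{(k)}$-saturated hypergraph on $n$ vertices. Throughout the paper, $\ell=n-r$.

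The double star construction of~\cite{GHV} realizes every triple with $4\le k<r\le 2k-3$. For each other pair $(k,r)$, the results of that paper realize only finitely many $n$. Its authors asked whether only finitely many triples $(3,4,n)$ are realizable, as the analogy with Moore graphs suggests. They also asked for the range of realizable $n$ when $k$ and $\ell$ are given.

We show that for all $3\le k<r$, every sufficiently large $n$ is realizable. Thus finiteness can occur only for graphs. More precisely, put
\[
R(k,\ell)=\max_{2\le j\le k-1}\left\{(k-j)\binom{\ell+j}{j}+j\right\}\ \ge\ \binom{\ell+k-1}{k-1}+k-1 .
\]
Our main result, Theorem~\ref{thm:main}, says that for $k\ge3$ the condition $r\le R(k,\ell)$ is sufficient for realizability, apart from finitely many triples with $k=3$, and that the condition $r\le\binom{\ell+k}{k-1}$ is necessary. For given $k$ and $r$, at most one value of $n$ lies between the two conditions.

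The necessary condition does not use uniqueness. It is a statement about the maximum order $v(k,\tau)$ of a $k$-uniform $\tau$-critical hypergraph with transversal number $\tau$ and no isolated vertices. Gy\'arf\'as, Lehel, and Tuza~\cite{GLT} showed that $v(k,\tau)\ge\binom{\tau+k-2}{k-1}+\tau+k-2$ and asked whether this is sharp for $\tau\ge k$, at least asymptotically; see also~\cite{KLeq}. For $k=3$, sharpness is the conjecture of Szemer\'edi and Petruska~\cite{SP}. Tuza~\cite{Tuza} proved $v(k,\tau)<\binom{\tau+k-1}{k-1}+\binom{\tau+k-2}{k-1}$, which is about twice the lower bound for large $\tau$, and K\'ezdy and Lehel~\cite{KL} proved $v(3,\tau)\le\binom{\tau+2}{2}+O(\tau^{5/3})$. We obtain
\[
v(k,\tau)\le\binom{\tau+k-1}{k-1}+\tau-1 .
\]
This settles the asymptotic question for every $k$, and for $k=3$ it reduces the error term to $\tau-1$.

\section{The Hypergraph of Non-edges}

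It is usually easier to describe the non-edges of our hypergraphs than their edges. Let $H$ be a $k$-uniform hypergraph, and let $G$ be the hypergraph on the same vertices whose edges are the non-edges of $H$. An $r$-set of vertices is \textit{private} to $e\in E(G)$ if $e$ is the only edge of $G$ that it contains.

\begin{lemma}\label{lem:private}
The hypergraph $H$ is primitive and uniquely $K_r^{(k)}$-saturated if and only if
\begin{enumerate}
\item every $r$-set contains an edge of $G$,
\item every edge of $G$ has exactly one private set, and
\item $G$ has no isolated vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
The copies of $K_r^{(k)}$ in $H$ are the $r$-sets containing no edge of $G$, and the copies created by adding $e$ are the private sets of $e$. Property 3 restates primitivity.
\end{proof}

We write $[j]=\{1,\dots,j\}$. Theorem numbers from~\cite{GHV} refer to its arXiv version.

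\section{The Split Star Construction}

Our first construction is a variant of the double star of~\cite{GHV}. Both begin with a complete hypergraph of non-edges together with a set $S$ of $r-k$ dominating vertices, and both replace the non-edges through a fixed set by new ones that meet $S$. In the double star each new non-edge contains all of $S$, which limits $r$. Here each contains just one vertex of $S$.

\begin{theorem}\label{thm:star}
If $4\le k<r<n$ and $r-k\le\binom{\ell+k-3}{k-3}$, then $(k,r,n)$ is realizable.
\end{theorem}

\begin{proof}
Partition the vertices into sets $S$ and $A$ with $|S|=r-k$ and $|A|=\ell+k$. Partition $A$ further into a pair $P$, a single vertex $x$, and a set $W$ of size $\ell+k-3$. By assumption there is a surjection $\varphi:\binom{W}{k-3}\to S$. The edges of $G$ are the $k$-subsets of $A$ that do not contain $P$, together with the sets
\[
e_F=P\cup F\cup\{\varphi(F)\},\qquad F\in\tbinom{W}{k-3}.
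\]
Edges of the first kind cover $A$, and those of the second kind cover $S$.

Every $(k+1)$-subset of $A$ contains at least two edges of the first kind. An $r$-set with no such subset has the form $S\cup Y$, where $Y$ is a $k$-subset of $A$. If $P\not\subseteq Y$, this set is private to $Y$. If $Y=P\cup F\cup\{x\}$ with $F\in\binom{W}{k-3}$, it is private to $e_F$. In the remaining case $Y\setminus P$ is a $(k-2)$-subset of $W$, and $S\cup Y$ contains $k-2\ge2$ edges $e_F$. Hence Lemma~\ref{lem:private} applies.
\end{proof}

For $k\ge4$ this already realizes every $r>k$ with all large $n$. The last step of the proof fails for $k=3$, and a different method is needed.

\section{The Word Construction}

In this section we prove the following.

\begin{theorem}\label{thm:words}
There is an absolute constant $C$ such that $(3,r,n)$ is realizable whenever $r\ge4$ and $n\ge Cr^{3/2}$.
\end{theorem}

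The plan is to divide the non-edges into classes and to give each class its own team of $r-3$ vertices, which completes exactly the triples in that class. The difficulty is that the teams lie in non-edges too, so the definition threatens to be circular. To avoid this, we let each vertex be a word whose initial segment describes the triples it completes. A bounded number of letters will certify that a triple is a non-edge, and this certificate is short enough to be stored in another word.

To prevent unintended completions we use a special case of a theorem of Anbalagan, Huang, Lovett, Norin, Vetta, and Wu~\cite{AHL}. We include a direct proof.

\begin{lemma}\label{lem:digraph}
There is a finite digraph $Z$ with no directed cycle of length $1$, $2$, or $3$ in which any three vertices, not necessarily distinct, have a common in-neighbor.
\end{lemma}

\begin{proof}
The vertices are the tuples $S=(S_0,S_1,S_2,S_3)$ of subsets of $[40]$ with $|S_0|=1$, and with $|S_i|\le3^i$ and $S_0\cap S_i=\emptyset$ for $i\in[3]$. Put $S\to S'$ if $S'_{i-1}\subseteq S_i$ for all $i\in[3]$. A cycle of length $i\le3$ through $S$ would give $S_0\subseteq S_i$, which is impossible. Given $S',S'',S'''$, let $S_i=S'_{i-1}\cup S''_{i-1}\cup S'''_{i-1}$ for $i\in[3]$. These sets cover at most $39$ elements, so a suitable $S_0$ exists.
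\end{proof}

Fix such a digraph and call its vertices \textit{zones}. Let $L=166$, and let $N=\{0,1,\dots,9L\}$ be the set of \textit{positions}. A \textit{pattern} is a subset of $N\times N$ that omits at least one pair $(i,i)$. A \textit{program} is a list
\[
(p_1,\dots,p_L;\ E_{12},E_{13},E_{23})
\]
of $L$ positions, with repetition allowed, and three patterns. A \textit{label} is either a zone alone (an \textit{idle} label) or a zone together with a program (an \textit{active} label). The set $\Lambda$ of labels is finite and does not depend on $r$ or $n$.

Let $Q\supseteq\Lambda$ be a finite, linearly ordered alphabet. A \textit{word} is a sequence $x\in Q^N$ with $x_0\in\Lambda$. It takes its zone and program, and its status as active or idle, from its label $x_0$. Its \textit{head} is $(x_0,\dots,x_{3L})$, and we write $x_{a,i}$ for $x_{(a-1)L+i}$ when $a\in[3]$ and $i\in[L]$. Distinct active words with the same head are \textit{partners}. For words $y,z$, let
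\[
\operatorname{eq}(y,z)=\{(i,j)\in N\times N: y_i=z_j\}.
\]
This is a pattern exactly when $y\ne z$.

Let $u$ be an active word with the program displayed above. For $a\in[3]$, let $D_a(u)$ be the set of words $y$ such that
\[
\operatorname{zone}(u)\to\operatorname{zone}(y)\qquad\text{and}\qquad y_{p_i}=u_{a,i}\ \text{ for all } i\in[L],
\]
and let $D(u)=D_1(u)\cup D_2(u)\cup D_3(u)$. Let $\Gamma(u)$ be the graph on $D(u)$ that joins $y\in D_a(u)$ to $z\in D_b(u)$ whenever $a<b$ and $\operatorname{eq}(y,z)=E_{ab}$. These objects depend only on the head of $u$, and $u\notin D(u)$ because $Z$ has no loops. For an idle word $u$, let $\Gamma(u)$ be empty.

Define a $3$-uniform hypergraph $H^*$ on the set of all words, with three kinds of edges:
\begin{enumerate}
\item[(E1)] $\{u,y,z\}$, where $yz$ is an edge of $\Gamma(u)$;
\item[(E2)] $\{u,u',y\}$, where $u,u'$ are partners and $y\in D(u)$;
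\item[(E3)] $\{u,u',u''\}$, where the three words are partners.
\end{enumerate}
Write a triple of words as $T=\{x^1,x^2,x^3\}$, in increasing lexicographic order. Its \textit{type} is the list of the labels $x^1_0,x^2_0,x^3_0$ and the patterns $\operatorname{eq}(x^a,x^b)$ for $a<b$. The definitions above refer only to labels and to equalities between letters of different words. Therefore the type of $T$ determines whether $T$ is an edge of $H^*$.

\begin{lemma}\label{lem:cert}
To each type of non-edge one can assign a list of $L$ positions such that the following hold for every triple $T=\{x^1,x^2,x^3\}$ of that type.
\begin{enumerate}
\item The list includes $0$ and, for each $a<b$, the first position at which $x^a$ and $x^b$ differ.
\item If each of three words agrees with some member of $T$ at all listed positions, then these words do not form an edge of kind {\rm(E1)}.
\end{enumerate}
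\end{lemma}

\begin{proof}
For words $u,y,z$ and $1\le a<b\le3$, let $\Phi_{ab}(u,y,z)$ be the statement that $u$ is active, $y\in D_a(u)$, $z\in D_b(u)$, and $\operatorname{eq}(y,z)$ is the pattern $E_{ab}$ of $u$. This statement is the conjunction of a \textit{label condition} ($u$ is active and its zone sends arcs to the zones of $y$ and $z$) and a list of \textit{tests}. Each test says that a specified letter of one of $u,y,z$ is equal, or is not equal, to a specified letter of another. The list of tests depends only on $a$, $b$, and the label of $u$.

Consider the $27\cdot3$ choices of $(u,y,z)\in T^3$ and $a<b$. In each case $\Phi_{ab}(u,y,z)$ is false, since otherwise $u,y,z$ would be distinct and $T$ would be an edge. Whenever the label condition holds, we have $u\notin\{y,z\}$, and we select a failing test as follows. If $y\ne z$, select the first test that fails. If $y=z$, select the first test of the form $y_i\ne z_i$; there is one because $E_{ab}$ is a pattern. These selections depend only on the type of $T$, and they involve at most $162$ positions. Add the at most four positions required by Property 1, and repeat entries to reach length $166$.

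Now suppose that $u',y',z'$ agree at the listed positions with $u,y,z\in T$, respectively. Corresponding words have the same labels. So for each $a<b$, either the label condition or the selected test fails for $(u',y',z')$ as well. Thus $\Phi_{ab}(u',y',z')$ is false. This applies to every ordering of the three words, which proves Property 2.
\end{proof}

To each non-edge $T=\{x^1,x^2,x^3\}$ of $H^*$ we now attach an active head $\eta(T)$. Its zone is a common in-neighbor of the zones of $x^1,x^2,x^3$, chosen to depend only on those zones. Its program consists of the positions $p_1,\dots,p_L$ given by Lemma~\ref{lem:cert} and the patterns $E_{ab}=\operatorname{eq}(x^a,x^b)$. Its remaining letters are
\[
\eta(T)_{a,i}=x^a_{p_i}\qquad(a\in[3],\ i\in[L]).
\]

\begin{lemma}\label{lem:head}
Let $T$ be a non-edge of $H^*$, and let $u$ be a word with head $\eta(T)$. Then $D(u)$ contains no edge of kind {\rm(E1)}, and the triangles of $\Gamma(u)$ are exactly the non-edges $T'$ with $\eta(T')=\eta(T)$.
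\end{lemma}

\begin{proof}
Every word of $D_a(u)$ agrees with $x^a$ at $p_1,\dots,p_L$. So the first claim follows from Property 2 of Lemma~\ref{lem:cert}.

A non-edge $T'$ for which $\eta(T')$ is the head of $u$ is a triangle of $\Gamma(u)$, directly from the definitions. For the converse, Property 1 shows that the sets $D_a(u)$ are pairwise disjoint. Hence any triangle has the form $T'=\{y^1,y^2,y^3\}$ with $y^a\in D_a(u)$ and $\operatorname{eq}(y^a,y^b)=\operatorname{eq}(x^a,x^b)$ for $a<b$. In particular, $y^a$ and $y^b$ first differ at the same position as $x^a$ and $x^b$. That position is listed, so $y^1<y^2<y^3$. Position $0$ is also listed, so $y^a$ has the label of $x^a$. Thus $T'$ has the type of $T$. It is therefore a non-edge, and $\eta(T')$ has the same label as $\eta(T)$. The other letters agree because $y^a_{p_i}=x^a_{p_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
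Choose $C$ large in terms of $|\Lambda|$ and $L$, and let $n\ge Cr^{3/2}$. Then $q=\lceil n^{1/(9L)}\rceil\ge|\Lambda|$, so we may take $|Q|=q$. Each head extends to $q^{6L}\ge n^{2/3}\ge r$ words. For every head in the image of $\eta$, choose $r-3$ words with that head and call them a \textit{team}. The number of words chosen is at most
\[
|\Lambda|\,q^{3L}r\le 8^L|\Lambda|\,n^{1/3}r\le 8^L|\Lambda|\,C^{-2/3}n\le n/2 .
\]
Each zone has $q^{9L}\ge n$ idle words. Add idle words, at least three from every zone, to obtain a set $V$ of exactly $n$ words. Let $H$ be the subhypergraph of $H^*$ induced by $V$.

Any word forms a non-edge with two other words that are idle and lie in its zone. So $H$ is primitive. For a non-edge $T\subseteq V$, let $S_T$ be the team with head $\eta(T)$. For $u\in S_T$, the triple $T$ is a triangle of $\Gamma(u)$. Hence $T\cup S_T$ is an $r$-set in which every triple other than $T$ is an edge, by (E1)--(E3). By Lemma~\ref{lem:private}, it remains to prove that every $r$-set $X\subseteq V$ containing at most one non-edge has the form $T\cup S_T$.

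We claim that the zones occurring in $X$ induce an acyclic subdigraph of $Z$. Otherwise, take a shortest directed cycle in this subdigraph. It has no chords and has length at least four. Choose one word of $X$ from each of its zones. No two of these words are partners, and no zone of the cycle sends arcs to two others. So all triples of the chosen words are non-edges. There are at least four of them, a contradiction.

Consequently, there is a word $v\in X$ whose zone receives no arc from a zone occurring in $X$. Let $S$ consist of $v$ and its partners in $X$, and let $Y=X\setminus S$. Then $|Y|\ge3$. No word of $S$ lies in $D(w)$ for an active $w\in X$. Hence, for $u\in S$ and distinct $y,z\in Y$,
\[
\{u,y,z\}\in E(H)\quad\Longleftrightarrow\quad yz\text{ is an edge of }\Gamma(v).
\]
Each pair of $Y$ that is missing from $\Gamma(v)$ thus yields $|S|$ non-edges in $X$. So at most one pair is missing. In particular, $v$ is active and $Y\subseteq D(v)$.

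Suppose that one pair is missing. Then $|S|=1$, and the only non-edge in $X$ contains $v$. By Lemma~\ref{lem:head}, $Y$ contains no triangle of $\Gamma(v)$, which forces $|Y|=3$ and $r=4$. Teams are now single words, so the edge $Y$ must be of kind (E1). Since $Y\subseteq D(v)$, this contradicts Lemma~\ref{lem:head}.

So $Y$ is a clique of $\Gamma(v)$, and all its triples are non-edges by Lemma~\ref{lem:head}. It follows that $|Y|=3$ and that $\eta(Y)$ is the head of $v$. As $|S|=r-3$, we conclude that $X=Y\cup S_Y$.
\end{proof}

With $r=4$, Theorem~\ref{thm:words} gives a negative answer to Question~1 of~\cite{GHV}.

\section{$\tau$-critical Hypergraphs and the Range of Parameters}

A \textit{transversal} of a hypergraph $G$ is a vertex set meeting every edge, and $\tau(G)$ is the least size of one. The hypergraph is \textit{$\tau$-critical} if deleting any edge lowers $\tau(G)$. In that case every vertex $v$ of an edge $e$ lies in a minimum transversal, obtained by adding $v$ to a minimum transversal of $G-e$. So the bound on $v(k,\tau)$ stated in the introduction follows from the next theorem.

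For graphs, the theorem is a result of Hajnal~\cite{Hajnal}, and as in that setting we add the transversals one at a time. The use of general position goes back to Lov\'asz's proof~\cite{Lovasz} of the Bollob\'as set-pair inequality. We also need the standard fact that fewer than $c$ homogeneous polynomials of positive degree on $\mathbb C^c$ have a common zero other than the origin.

\begin{theorem}\label{thm:upper}
Let $G$ be a $k$-uniform hypergraph with $\tau(G)=\tau\ge1$. The union of the minimum transversals of $G$ has at most $\binom{\tau+k-1}{k-1}+\tau-1$ vertices.
\end{theorem}

\begin{proof}
Assign to each vertex $v$ a linear form $\lambda_v$ on $\mathbb C^\tau$ so that any $\tau$ of these forms are linearly independent. For a vertex set $f$, write $\lambda_f=\prod_{v\in f}\lambda_v$. Let $M_1,\dots,M_m$ be the minimum transversals, and put $U_j=M_1\cup\dots\cup M_j$. Let $\mathcal F_j$ be the family of subsets of $U_j$ that meet each of $M_1,\dots,M_j$. Let $I_j$ be the homogeneous ideal generated by $\{\lambda_f:f\in\mathcal F_j\}$ in the ring of polynomials on $\mathbb C^\tau$. If $f\in\mathcal F_j$, then $f\cap U_{j-1}\in\mathcal F_{j-1}$, and so $I_j\subseteq I_{j-1}$.

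Let $d_j$ be the dimension of the space of polynomials in $I_j$ of degree at most $k-1$. These polynomials have no constant term, so $d_1\le\binom{\tau+k-1}{k-1}-1$. We shall prove that
\begin{equation}\label{eq:drop}
d_{j-1}-d_j\ge|M_j\setminus U_{j-1}|\qquad(2\le j\le m).
\end{equation}
Summing these inequalities gives $|U_m|\le\tau+d_1$, as required.

Fix $j$, and let $c=|M_j\setminus U_{j-1}|$. We may assume $c\ge1$. The forms $\lambda_v$ with $v\in M_j\cap U_{j-1}$ vanish simultaneously on a subspace $W$ of dimension $c$. Let $\pi$ denote restriction to $W$. In the ring of polynomials on $W$, let $\mathfrak a=\pi(I_{j-1})$, and let $\mathfrak m$ be the ideal generated by the linear forms.

A set $f\in\mathcal F_j$ meets $M_j$. If it meets $M_j\cap U_{j-1}$, then $\pi(\lambda_f)=0$. Otherwise it properly contains the set $f\cap U_{j-1}\in\mathcal F_{j-1}$. In both cases $\pi(\lambda_f)\in\mathfrak m\mathfrak a$. Therefore $\pi$ induces a degree-preserving surjection $I_{j-1}/I_j\to\mathfrak a/\mathfrak m\mathfrak a$. Choose homogeneous $g_1,\dots,g_\mu\in\mathfrak a$ whose images form a basis of the part of $\mathfrak a/\mathfrak m\mathfrak a$ of degree at most $k-1$. Then $\mu\le d_{j-1}-d_j$, and each $g_i$ has positive degree. By induction on the degree, every homogeneous member of $\mathfrak a$ of degree at most $k-1$ lies in the ideal $(g_1,\dots,g_\mu)$.

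Suppose that $\mu<c$. Then the $g_i$ have a common zero $\xi\in W\setminus\{0\}$. The set $\{v:\lambda_v(\xi)=0\}$ has at most $\tau-1$ elements, so some edge $e$ avoids it. In particular, $e$ avoids $M_j\cap U_{j-1}$, and hence it meets $M_j\setminus U_{j-1}$. Thus $f=e\cap U_{j-1}$ has at most $k-1$ elements. Also $f\in\mathcal F_{j-1}$, since $e$ meets every transversal. It follows that $\pi(\lambda_f)\in(g_1,\dots,g_\mu)$, although $\lambda_f(\xi)\ne0$. This contradiction proves \eqref{eq:drop}.
\end{proof}

Together with the lower bound of~\cite{GLT} quoted in the introduction, this determines the maximum order asymptotically.

\begin{corollary}
For every fixed $k\ge2$, we have $v(k,\tau)=(1+O(1/\tau))\left(\binom{\tau+k-2}{k-1}+\tau+k-2\right)$.
\end{corollary}

Two more constructions fill the range between this bound and Theorems~\ref{thm:star} and~\ref{thm:words}. The case $j=k-1$ of the first is Corollary~7.1 of~\cite{GHV}, and the counting argument given there extends to all $j$.

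\begin{theorem}\label{thm:pad}
Let $2\le j<k<r<n$ and $m_j=\binom{\ell+j}{j}$. If
\[
(k-j-1)m_j+\ell+2j\le r\le(k-j)m_j+j,
\]
then $(k,r,n)$ is realizable.
\end{theorem}

\begin{proof}
Put $t=r-j-(k-j-1)m_j$, so that $\ell+j\le t\le m_j$. Following Graham and Sloane~\cite{GS}, color each $j$-subset of $A=\mathbb Z_{\ell+j}$ by the sum of its elements. No two sets of the same color share $j-1$ elements. Split the color classes until there are exactly $t$ nonempty ones. Form an edge of $G$ from each $j$-set by adding its color, regarded as a vertex, and $k-j-1$ further vertices that are used in no other edge. The set $B$ of added vertices has size $r-j$. So $G$ has $n$ vertices, none of them isolated.

An $r$-set omitting $h$ vertices of $B$ contains $j+h$ vertices of $A$. The $r$-sets with $h=0$ give one private set for each edge. Let $h\ge1$, and consider the $\binom{j+h}{j}$ edges formed from these $j+h$ vertices. Each omitted vertex lies in at most $\binom{j+h}{j-1}/j=\binom{j+h}{j}/(h+1)$ of them. So the number of edges inside the $r$-set is at least
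\[
\frac1{h+1}\binom{j+h}{j}\ge\frac{h+2}{2}>1,
\]
and Lemma~\ref{lem:private} applies.
\end{proof}

For $k=3$, this construction colors pairs properly and so needs $n$ to be less than $2r$. By coloring the lines of an affine plane instead, we can make $n$ quadratic in $r$. We use the theorem of de Bruijn and Erd\H{o}s~\cite{dBE} that $m$ points of a linear space, not all collinear, determine at least $m$ lines.

\begin{theorem}\label{thm:affine}
If $r\ge5$ and $r-1\le\ell+2\le(r-3)^2/4$, then $(3,r,n)$ is realizable.
\end{theorem}

\begin{proof}
By Bertrand's postulate there is a prime $p$ with $(r-3)/2<p\le r-3$. Choose a set $A$ of $\ell+2\le p^2$ points in the affine plane of order $p$. Since $|A|>p$, these points are not collinear, so they determine at least $r-1$ lines. Color these lines by direction, using at most $p+1\le r-2$ colors. Split the classes until there are exactly $r-2$ nonempty ones, and let $B$ be the set of colors. Distinct lines of the same color are disjoint.

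Let $G$ have vertex set $A\cup B$. Its edges are the collinear triples of $A$ and the triples $\{x,y,b\}$ in which $b$ is the color of the line through $x,y\in A$. No vertex is isolated. An $r$-set $X$ omitting $h$ colors contains $h+2$ points.

If $h=0$, then $X$ is private to the edge formed by its two points and their color. Let $h=1$. If the three points lie on a line of the omitted color, then $X$ is private to this collinear triple. If they lie on a line of another color, then $X$ contains four edges. If they are not collinear, they determine three colors, and $X$ contains at least two edges. So far we have found exactly one private set for each edge.

Let $h\ge2$. A point of $X$ lying in no collinear triple of $X$ is joined to the other points of $X$ in $h+1$ distinct colors. It therefore lies in an edge $\{x,y,b\}\subseteq X$. If $X$ has no collinear triple, such edges cover its $h+2\ge4$ points, so there are at least two of them. If $X$ has exactly one collinear triple, a point outside that triple supplies a second edge. Thus $X$ always contains at least two edges, and Lemma~\ref{lem:private} applies.
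\end{proof}

We can now assemble the main result.

\begin{theorem}\label{thm:main}
Let $3\le k<r<n$ and $\ell=n-r$.
\begin{enumerate}
\item If $(k,r,n)$ is realizable, then $r\le\binom{\ell+k}{k-1}$.
\item If $k\ge4$ and $r\le R(k,\ell)$, then $(k,r,n)$ is realizable.
\item All but finitely many triples $(3,r,n)$ with $r\le R(3,\ell)=\binom{\ell+2}{2}+2$ are realizable.
\end{enumerate}
\end{theorem}

\begin{proof}
For Part 1, let $G$ be as in Lemma~\ref{lem:private}. Every $r$-set contains an edge, so $\tau(G)>\ell$. Each vertex $v$ lies in an edge, and adding $v$ to the complement of the private set of that edge gives a transversal of size $\ell+1$. Hence $\tau(G)=\ell+1$, and the minimum transversals cover all $n$ vertices. Theorem~\ref{thm:upper} gives $n\le\binom{\ell+k}{k-1}+\ell$.

For Part 2, first let $\ell=1$. Then $R(k,1)+1=\lfloor(k+2)^2/4\rfloor$, and Theorem~8 of~\cite{GHV} states that for $k\ge4$ the triple $(k,n-1,n)$ is realizable exactly when $k+2\le n\le(k+2)^2/4$.

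Now let $\ell\ge2$. Since $\binom{\ell+k-3}{k-3}\ge\ell+k-3$, Theorem~\ref{thm:star} covers $r\le\ell+2k-3$. Suppose that $r\ge\ell+2k-2$, and take the largest $j\in\{2,\dots,k-1\}$ with $r\le(k-j)m_j+j$. If $j=k-1$, Theorem~\ref{thm:pad} applies at once. Otherwise, the maximality of $j$ and the inequality $m_{j+1}-m_j=\binom{\ell+j}{\ell-1}\ge\ell+j$ give
\[
r>(k-j-1)m_{j+1}+j+1>(k-j-1)m_j+\ell+2j,
\]
and Theorem~\ref{thm:pad} applies again.

For Part 3, Theorem~\ref{thm:pad} with $j=2$ covers $\ell\le r-4$. When $r$ is large, Theorems~\ref{thm:affine} and~\ref{thm:words} together cover every $\ell\ge r-3$. For each of the finitely many remaining values of $r$, Theorem~\ref{thm:words} covers all but finitely many $n$.
\end{proof}

\begin{corollary}\label{cor:threshold}
Let $r>k\ge4$, or let $k=3$ and $r$ be sufficiently large. Let $\ell_0$ be the least positive integer with $r\le\binom{\ell_0+k}{k-1}$. There is an $n_0\in\{r+\ell_0,\ r+\ell_0+1\}$ such that $(k,r,n)$ is realizable if and only if $n\ge n_0$.
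\end{corollary}

\begin{proof}
Part 1 of Theorem~\ref{thm:main} excludes $\ell<\ell_0$. If $\ell>\ell_0$, then $r\le\binom{\ell+k-1}{k-1}\le R(k,\ell)$, so Part 2 or Part 3 applies.
\end{proof}

\section{Conclusions and Future Directions}

For every uniformity $k\ge3$ and every clique size $r>k$, primitive uniquely $K_r^{(k)}$-saturated hypergraphs exist in all sufficiently large orders. Two things separate our results from a complete list of the realizable triples.

First, Corollary~\ref{cor:threshold} does not decide the single order $n=r+\ell_0$. Both outcomes occur. For $k=4$ and $r\in\{8,9\}$ we have $\ell_0=1$, and by Theorem~8 of~\cite{GHV} the triple $(4,8,9)$ is realizable while $(4,9,10)$ is not.

\begin{question}
Does every realizable triple with $k\ge3$ satisfy $r\le R(k,\ell)$?
\end{question}

For $k=3$, a positive answer would follow from the Szemer\'edi--Petruska conjecture, which we have not proved.

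Second, we have not determined the exceptions in Part 3 of Theorem~\ref{thm:main}. Some exist: the computer search in~\cite{GHV} found that $(3,4,n)$ is not realizable for $n\in\{5,6,8,9\}$, although it is for $n=7$. The constant in Theorem~\ref{thm:words} is enormous, and we made no attempt to reduce it.

\begin{question}
What is the least $n>7$ for which $(3,4,n)$ is realizable? Is there any exception with $r\ge5$?
\end{question}

\end{document}
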